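# A short proof of Eskandari's classification of objects with a prescribed associated graded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskandari classified the objects with a given associated graded in an abelian category with a weight filtration, by means of a tower of torsors under Ext groups. We give a short proof that uses only the faithfulness of the functor Gr and the long exact Ext sequence. We check that our tower coincides with his. We also answer his question on lifting automorphisms through the tower.

## 1. Introduction

Let $\mathbf T$ be an abelian category whose Yoneda Ext groups are sets. Suppose it has a *weight filtration*: an increasing sequence $(W_n)_{n\in\mathbb Z}$ of exact subfunctors of the identity such that, for each object $X$, we have $W_nX=0$ for $n\ll0$ and $W_nX=X$ for $n\gg0$. Put
$$W_{<n}=W_{n-1},\qquad \mathrm{Gr}_n=W_n/W_{<n},\qquad \mathrm{Gr}=\bigoplus_n\mathrm{Gr}_n .$$
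The *weights* of $X$ are the $n$ with $\mathrm{Gr}_nX\neq0$.

Fix $k\ge2$ and nonzero pure objects $A_1,\dots,A_k$ of weights $p_1<\dots<p_k$. Put $A=\bigoplus A_r$ and $G=\mathrm{Aut}(A)$. We study two sets.

- $S'(A)$ is the set of isomorphism classes of pairs $(X,\phi)$, where $\phi:\mathrm{Gr}\,X\to A$ is an isomorphism.
- $S(A)$ is the set of isomorphism classes of objects $X$ with $\mathrm{Gr}\,X\simeq A$.

**Theorem** (Eskandari [E, Theorem 3.3.1]). *There is a tower of sets*
$$S'_{k-1}\xrightarrow{\Theta_{k-1}}S'_{k-2}\longrightarrow\cdots\xrightarrow{\ \Theta_2\ }S'_1$$
*with the following properties. In (b), (c) and (e), $2\le\ell\le k-1$.*

*(a) There are canonical bijections $S'_{k-1}\cong S'(A)$ and $S'_1\cong\prod_r\mathrm{Ext}^1(A_{r+1},A_r)$.*

*(b) Every nonempty fibre of $\Theta_\ell$ is canonically a torsor under $\prod_r\mathrm{Ext}^1(A_{r+\ell},A_r)$.*

*(c) The image of $\Theta_\ell$ is the zero set of a canonical map $S'_{\ell-1}\to\prod_r\mathrm{Ext}^2(A_{r+\ell},A_r)$. In particular, $\Theta_\ell$ is surjective if these groups vanish.*

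*(d) The group $G=\prod_r\mathrm{Aut}(A_r)$ acts naturally on each $S'_\ell$. With $S_\ell=S'_\ell/G$, the maps $\Theta_\ell$ descend to maps $\bar\Theta_\ell:S_\ell\to S_{\ell-1}$, and the bijections of (a) descend to*
$$S_{k-1}\cong S(A),\qquad S_1\cong\Big(\prod_r\mathrm{Ext}^1(A_{r+1},A_r)\Big)\Big/G,$$
*where $G$ acts on the Ext groups by pushforward and pullback.*

*(e) Let $\epsilon'\in S'_{\ell-1}$ lie above $\epsilon\in S_{\ell-1}$. The quotient map $S'_\ell\to S_\ell$ sends $\Theta_\ell^{-1}(\epsilon')$ onto $\bar\Theta_\ell^{-1}(\epsilon)$. There is a group $\Gamma(\epsilon')$ acting on $\Theta_\ell^{-1}(\epsilon')$ such that this map induces a bijection*
$$\Theta_\ell^{-1}(\epsilon')/\Gamma(\epsilon')\cong\bar\Theta_\ell^{-1}(\epsilon).$$

Part (c) is stated here in the sharper form that follows from [E, Lemma 3.8.4].

### Previous work

The case $k=3$ belongs to Grothendieck's theory of blended extensions [G, §9.3]. Bertrand [B, §§1–2] treats these with the long exact Ext sequence and notes the rigidity that comes from vanishing Hom groups. Our Lemma 3 is that classical argument.

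For general $k$, Ramis, Sauloy and Zhang [RSZ] studied the analogue of $S'(A)$ for difference modules, and Ferrario [F] studied it for real mixed Hodge structures. Both add one graded piece at a time. Our Lemma 2 is their inductive step, recalled in [E, Remark 3.3.2]. It gives a different tower, whose fibres $\mathrm{Ext}^1(A_j,L)$ vary with the object $L$ already built.

The tower in the Theorem is due to Eskandari, and his proof is the only one I know. He defines $S'_\ell$ using diagrams called *generalized extensions*. He proves spreading and gluing lemmas for their morphisms, applies Grothendieck's theorem, and compares different representatives by a transport construction. This takes seven subsections and more than a dozen lemmas [E, §§3.4–3.10].

### What is new

The new proof rests on two observations.

1. **The diagrams can be dropped.** We take $S'_\ell$ to be a set of compatible families of *isomorphism classes*. Each fibre of $\Theta_\ell$ is then a product by definition, and each factor is a fibre of a homomorphism of Ext groups. No morphisms have to be glued, and no theorem on blended extensions is needed.
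2. **The group $\Gamma(\epsilon')$ is the stabilizer of $\epsilon'$ in $G$.** Part (e) then holds for any equivariant map of $G$-sets.

Section 2 is the complete proof. Its only input is the basic theory of Yoneda Ext, including the long exact sequence [M, XII.4–5].

The remaining sections are not needed for the Theorem. Section 3 shows that our sets, groups and actions are exactly those of [E]. Section 4 recovers the refinement that [E] applies to motives. Section 5 answers the question in [E, Remark 3.10.4].

## 2. Proof of the Theorem

**Lemma 1.** *The functor $\mathrm{Gr}$ is exact and faithful. In particular, $\mathrm{Hom}(X,Y)=0$ if $X$ and $Y$ have no weight in common.*

*Proof.* Exactness follows from that of the $W_n$ by the snake lemma. If $\mathrm{Gr}f=0$, then $\mathrm{Gr}(\operatorname{im}f)=0$. The filtration is finite, so $\operatorname{im}f=0$. ∎

It follows that $G=\prod_r\mathrm{Aut}(A_r)$, and that every isomorphism $\mathrm{Gr}\,X\to A$ is graded.

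Let $I=[i,j]$ be a nonempty interval in $\{1,\dots,k\}$, and call $j-i$ its *length*. A *framed object of type $I$* is an object $X$ with weights $p_i,\dots,p_j$, together with isomorphisms $\phi_r:\mathrm{Gr}_{p_r}X\to A_r$ for $r\in I$. Let $P_I$ be the collection of framed objects of type $I$, up to isomorphisms that respect the framings. Thus $P_{[r,r]}$ is a point and $P_{[1,k]}=S'(A)$.

Since the $W_n$ are exact, subobjects and quotients carry the induced filtrations. So for $[a,b]\subset I$, the subquotient
$$X|_{[a,b]}=W_{p_b}X/W_{<p_a}X$$
is framed of type $[a,b]$. This defines restriction maps $P_I\to P_J$ for $J\subset I$, and restriction is transitive.

**Lemma 2.** *Let $L$ be framed of type $[i,j-1]$. Taking the middle term of an extension gives a bijection*
$$\mathrm{Ext}^1(A_j,L)\ \xrightarrow{\ \sim\ }\ \{x\in P_{[i,j]}:\ x|_{[i,j-1]}=[L]\}.$$

*Proof.* Applying $\mathrm{Gr}$ to an extension $0\to L\to X\to A_j\to0$ gives a framing of $X$, and $L=W_{<p_j}X$ as framed objects. Equivalent extensions give isomorphic framed objects, so the map is well defined.

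It is surjective because every framed $X$ of type $[i,j]$ is an extension of $A_j$ by $W_{<p_j}X$.

For injectivity, take a framed isomorphism between two middle terms. It induces framed automorphisms of $L$ and $A_j$. These are identities by Lemma 1, so the two extensions are equivalent. ∎

By induction on the length, Lemma 2 also shows that each $P_I$ is a set.

**Lemma 3.** *Let $j-i\ge2$, and let $y\in P_{[i,j-1]}$ and $z\in P_{[i+1,j]}$ have the same restriction to $[i+1,j-1]$. Let $F(y,z)$ be the set of elements of $P_{[i,j]}$ that restrict to $y$ and $z$. Then $F(y,z)$ is nonempty if and only if a canonical class $o(y,z)\in\mathrm{Ext}^2(A_j,A_i)$ vanishes. In that case it is canonically a torsor under $\mathrm{Ext}^1(A_j,A_i)$.*

*Proof.* Choose $L$ representing $y$ and put $M=L|_{[i+1,j-1]}$. There is an exact sequence
$$0\to A_i\xrightarrow{\ \iota\ }L\xrightarrow{\ \pi\ }M\to0 .$$
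By Lemma 1, $\mathrm{Hom}(A_j,M)=0$. The long exact sequence therefore reads
$$0\to\mathrm{Ext}^1(A_j,A_i)\xrightarrow{\iota_*}\mathrm{Ext}^1(A_j,L)\xrightarrow{\pi_*}\mathrm{Ext}^1(A_j,M)\xrightarrow{\ \delta\ }\mathrm{Ext}^2(A_j,A_i).$$

Lemma 2 identifies the second group with the elements of $P_{[i,j]}$ above $y$. It identifies the third group with the elements of $P_{[i+1,j]}$ above $[M]$, and $z$ is one of these. The pushout of an extension $X$ along $\pi$ is $X/A_i=X|_{[i+1,j]}$, so $\pi_*$ is the restriction map. Hence
$$F(y,z)=\pi_*^{-1}(z).$$
By exactness, this set is nonempty if and only if $o(y,z):=\delta(z)$ vanishes. It is then a torsor under the action
$$e*\xi=\xi+\iota_*e .$$

It remains to see that the choice of $L$ does not matter. Let $f:L\to L'$ be a framed isomorphism. Pushforward along $f$ does not change the class of the framed middle term. Also $f\iota=\iota'$, so $f_*(\xi+\iota_*e)=f_*\xi+\iota'_*e$. Thus the action is independent of $L$. So is $o(y,z)$, by naturality of $\delta$. ∎

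**The tower.** Define
$$S'_\ell=\Big\{(x_I)\in\prod_{\mathrm{length}(I)\le\ell}P_I\ :\ x_I|_J=x_J\ \text{ whenever } J\subset I\Big\},$$
and let $\Theta_\ell$ forget the components of length $\ell$.

*Proof of (a).* For $\ell=k-1$, a compatible family is the same as its component in $P_{[1,k]}=S'(A)$. For $\ell=1$, compatibility is automatic, and $P_{[r,r+1]}=\mathrm{Ext}^1(A_{r+1},A_r)$ by Lemma 2.

*Proof of (b) and (c).* To lift $y\in S'_{\ell-1}$ is to choose, for each $r$, an element of $P_{[r,r+\ell]}$ with prescribed restrictions to all proper subintervals. Every proper subinterval lies in one of the two maximal ones. Therefore
$$\Theta_\ell^{-1}(y)=\prod_{r=1}^{k-\ell}F\big(y_{[r,r+\ell-1]},\,y_{[r+1,r+\ell]}\big).\tag{1}$$
Apply Lemma 3 to each factor.

*Proof of (d).* Let $\sigma=(\sigma_r)\in G$ act on $P_I$ by replacing each $\phi_r$ by $\sigma_r\phi_r$. This commutes with restriction. So $G$ acts on $S'_\ell$, and $\Theta_\ell$ is equivariant.

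Any two framings of an object differ by an element of $G$, so $P_{[1,k]}/G=S(A)$. On an extension of $A_{r+1}$ by $A_r$, the element $\sigma$ composes the injection with $\sigma_r^{-1}$ and the surjection with $\sigma_{r+1}$. This is the operation $(\sigma_r)_*(\sigma_{r+1}^{-1})^*$.

*Proof of (e).* Let $\Gamma(\epsilon')$ be the stabilizer of $\epsilon'$ in $G$. It acts on $\Theta_\ell^{-1}(\epsilon')$ by equivariance.

If the orbit of $x\in S'_\ell$ lies above $\epsilon$, then $\sigma\Theta_\ell(x)=\epsilon'$ for some $\sigma\in G$. So this orbit contains the point $\sigma x$ of $\Theta_\ell^{-1}(\epsilon')$, which proves surjectivity. If $x$ and $\sigma x$ both lie in $\Theta_\ell^{-1}(\epsilon')$, then $\sigma\epsilon'=\epsilon'$, which proves injectivity modulo $\Gamma(\epsilon')$. ∎

This completes the proof of the Theorem.

## 3. Comparison with generalized extensions

The Theorem only asserts that a tower exists. We now check that ours is the one constructed in [E].

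Write $Y_{[i,j]}$ for the object called $X_{i-1,j}$ there. A *generalized extension of level $\ell$* [E, §3.4] consists of objects $Y_I$ for the intervals of length at most $\ell$, with $Y_{[r,r]}=A_r$, together with monomorphisms and epimorphisms
$$u:Y_{[i,j-1]}\hookrightarrow Y_{[i,j]},\qquad q:Y_{[i,j]}\twoheadrightarrow Y_{[i+1,j]}\qquad(i<j).$$
One requires that $qu=uq$ wherever both sides are defined, and that the sequences
$$0\to Y_{[i,j-1]}\xrightarrow{\ u\ }Y_{[i,j]}\xrightarrow{q^{j-i}}A_j\to0\tag{2}$$
are exact. An isomorphism $Y\to Y'$ is a family of isomorphisms $f_I$ commuting with $u$ and $q$. It *induces* the element $(f_{[r,r]})_r$ of $G$.

**Proposition 4.** *A generalized extension $Y$ of level $\ell$ determines an element $[Y]\in S'_\ell$, and every element arises in this way. An isomorphism $Y\to Y'$ inducing $\sigma\in G$ exists if and only if $\sigma[Y]=[Y']$, and it is then unique.*

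*Proof.* The sequences (2) frame the $Y_{[i,j]}$ by induction on $j$, in such a way that $\mathrm{Gr}\,u$ is the standard inclusion. Then $\mathrm{Gr}\,q$ is the standard projection. In weight $p_j$ this holds by the definition of the framings. In weights $p_{i+1},\dots,p_{j-1}$ it follows from $qu=uq$ by induction on $j$.

A faithful exact functor reflects isomorphisms, commutativity and exactness. So $u$ and $q$ identify $Y_{[i,j-1]}$ and $Y_{[i+1,j]}$ with the restrictions of $Y_{[i,j]}$. The classes of the $Y_I$ therefore form an element $[Y]\in S'_\ell$.

Conversely, choose representatives $Y_I$ of a compatible family, with $Y_{[r,r]}=A_r$. Compatibility provides maps $u$ and $q$ that induce the standard inclusions and projections on $\mathrm{Gr}$. The axioms hold after applying $\mathrm{Gr}$, so they hold.

An isomorphism $(f_I)$ inducing $\sigma$ commutes with the maps $Y_{[i,j]}\leftarrow Y_{[i,r]}\to A_r$. Hence $\mathrm{Gr}f_I=(\sigma_r)_{r\in I}$, and so $\sigma[Y]=[Y']$. Conversely, if $\sigma[Y]=[Y']$, there are isomorphisms $f_I$ with $\mathrm{Gr}f_I=(\sigma_r)_{r\in I}$. By faithfulness they are unique and commute with $u$ and $q$. ∎

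This identifies all the structures in the two proofs.

- **Sets.** In [E], $S'_\ell$ is the set of generalized extensions modulo isomorphisms inducing $1$. The case $\sigma=1$ identifies it with ours, compatibly with truncation.
- **Groups.** In [E], $\Gamma([Y])$ is canonically $\mathrm{Aut}(Y)$. The case $Y=Y'$ identifies it with our stabilizer.
- **Actions.** The actions of $G$ and $\Gamma$ in [E] both replace $Y$ by a diagram $Y'$ that receives an isomorphism from $Y$ inducing $\sigma$. So they agree with ours.
- **Stabilizers.** The result [E, Lemma 3.10.3] becomes the evident fact that the stabilizer of $x$ in $\Gamma(\Theta_\ell x)$ is $\Gamma(x)$.
- **Torsors.** Let $X$ have type $[i,j]$, and let $E$ be an extension of $A_j$ by $A_i$. We translate $X$ by a Baer sum in $\mathrm{Ext}^1(A_j,L)$, while [E] uses one in $\mathrm{Ext}^1(X/A_i,A_i)$. Both give the framed object $(X\times_{A_j}E)/A_i$, with $A_i$ embedded antidiagonally. This agreement is also proved in [B, Appendix].

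## 4. The totally nonsplit case

Let $\mathbf T$ be a neutral tannakian category over a field $K$ of characteristic $0$, with $W$ compatible with tensor products. A class in $\mathrm{Ext}^1(\mathbb 1,H)$ is *totally nonsplit* if its image in $\mathrm{Ext}^1(\mathbb 1,H/H')$ is nonzero for every proper subobject $H'\subset H$. This applies to $\mathrm{Ext}^1(A_{r+1},A_r)$ by taking $H=\underline{\mathrm{Hom}}(A_{r+1},A_r)$.

The application to motives in [E] uses part (e) through [E, Proposition 4.2.3]. The following statement contains that proposition.

**Corollary 5.** *Suppose that the components of length one of $\epsilon'\in S'_{\ell-1}$ are totally nonsplit. Then $\Gamma(\epsilon')=K^\times$ acts trivially on $\Theta_\ell^{-1}(\epsilon')$. Hence $\bar\Theta_\ell^{-1}(\epsilon)\cong\Theta_\ell^{-1}(\epsilon')$ is empty or a torsor under $\prod_r\mathrm{Ext}^1(A_{r+\ell},A_r)$.*

*Proof.* Let $\sigma$ fix the component $e\in\mathrm{Ext}^1(\mathbb 1,H)$ indexed by $[r,r+1]$. Then $d_*e=0$, where $d$ is the endomorphism $h\mapsto\sigma_rh-h\sigma_{r+1}$ of $H$.

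Since $H$ has negative weight, $\mathrm{Hom}(\mathbb 1,\operatorname{coker}d)=0$. So $\mathrm{Ext}^1(\mathbb 1,\operatorname{im}d)\to\mathrm{Ext}^1(\mathbb 1,H)$ is injective, and $e$ maps to zero in $\mathrm{Ext}^1(\mathbb 1,H/\ker d)$. Total nonsplitting gives $d=0$.

After applying a fibre functor, this says that $\sigma_rh=h\sigma_{r+1}$ for every linear map $h$. So $\sigma_r$ and $\sigma_{r+1}$ are the same scalar, for every $r$. Finally, a nonzero scalar is an automorphism of every object, so it acts trivially on every $P_I$. ∎

## 5. A question of Eskandari

In [E, Remark 3.10.4], Eskandari asks the following. If a generalized extension lifts to the next level, does it have a lift to which all its automorphisms extend? By Proposition 4, this asks whether $\Gamma(y)$ has a fixed point in each nonempty fibre $\Theta_\ell^{-1}(y)$.

**Proposition 6.** *The answer is no in general, even for $k=3$ in a tannakian category over $\mathbb Q$. The answer is yes if $\mathbf T$ is neutral tannakian in characteristic $0$ and the $A_r$ are semisimple.*

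*Proof of the first assertion.* Let $\mathbf T$ consist of the finite-dimensional graded $\mathbb Q$-vector spaces with operators $t,a,b,c$ of degrees $0,-1,-1,-2$ satisfying $[t,c]=[a,b]$. These are the graded representations of a graded Lie algebra, so $\mathbf T$ is tannakian. Let $W_n$ be the part of degree at most $n$.

Take $A_1=\mathbb Q[t]/(t^2)$ in degree $1$. Take $A_2=\mathbb Qv_2$ and $A_3=\mathbb Qv_3$ in degrees $2$ and $3$, with $t=0$. An element of $P_I$ is a choice of $a,b,c$ on $\bigoplus_{r\in I}A_r$ satisfying the relation, and $G$ acts by conjugation.

Define $y\in S'_1$ by
$$av_3=0,\qquad bv_3=v_2,\qquad av_2=t\in A_1,\qquad bv_2=0 .$$
A lift of $y$ is a vector $cv_3\in A_1$ with $t\cdot cv_3=t$, so the fibre is $1+\mathbb Qt$. The element $(1+t,1,1)\in G$ fixes $y$ and translates this fibre by $t$. It has no fixed point.

*Proof of the second assertion.* It suffices to treat one factor $F\subset P_{[i,j]}$ of (1). Let $X$ represent a point of $F$. Identify the tannakian category generated by $X$ with the representations of a linear algebraic group. By Mostow's theorem [Mo], this group is $U\rtimes R$, with $U$ unipotent and $R$ reductive, possibly disconnected.

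The group $U$ acts trivially on the semisimple objects $A_i,\dots,A_j$. By Lemma 1, there are therefore no nonzero $R$-maps between two different $A_r$. So the weight filtration has a unique $R$-equivariant splitting $X=\bigoplus_{r=i}^jA_r$. The Lie algebra $\mathfrak u$ of $U$ acts through an $R$-equivariant homomorphism $\rho$ into the Lie algebra $\mathfrak n$ of strictly upper triangular block matrices.

Every $\sigma\in\Gamma(y)$ is induced by automorphisms of $X|_{[i,j-1]}$ and $X|_{[i+1,j]}$. These are $R$-equivariant, hence block diagonal. So conjugation by $\sigma$ fixes every block of every $\rho(v)$, except possibly the corner block $(i,j)$.

Choose an $R$-stable complement $V$ to $[\mathfrak u,\mathfrak u]$ in $\mathfrak u$. Define $\rho'$ to be $\rho$ on $[\mathfrak u,\mathfrak u]$, and $\rho$ with the corner block erased on $V$. The difference $\rho-\rho'$ kills commutators and takes values in the centre of $\mathfrak n$. So $\rho'$ is again an $R$-equivariant Lie homomorphism. It integrates to a representation $X'$ of $U\rtimes R$. Only the corner has changed, so $X'$ defines a point of $F$.

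Every $\sigma\in\Gamma(y)$ commutes with $R$ and with $\rho'(V)$. Since $\mathfrak u$ is nilpotent, $V$ generates it. Hence $\sigma$ is an automorphism of $X'$, and the class of $X'$ is fixed by $\Gamma(y)$. ∎

## References

[B] D. Bertrand, *Extensions panachées autoduales*, J. K-Theory 11 (2013), 393–411; arXiv:1011.4685.

[E] P. Eskandari, *On blended extensions in filtered abelian categories and motives with maximal unipotent radicals*, Doc. Math., DOI 10.4171/DM/1052; arXiv:2307.15487. Numbering follows the revised arXiv version.

[F] R. Ferrario, PhD thesis, 2020, Proposition 3.2.9; cited here as reported in [E, Remark 3.3.2].

[G] A. Grothendieck, *Modèles de Néron et monodromie*, SGA 7 I, Exposé IX, Lecture Notes in Math. 288, Springer, 1972.

[M] S. Mac Lane, *Homology*, Springer, 1963.

[Mo] G. D. Mostow, *Fully reducible subgroups of algebraic groups*, Amer. J. Math. 78 (1956), 200–221.

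[RSZ] J.-P. Ramis, J. Sauloy and C. Zhang, *Local analytic classification of q-difference equations*, Astérisque 355 (2013); arXiv:0903.0853.
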